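\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}

\newcommand{\wt}{\widetilde}

\title{Pircon kernels from a matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caselli and Marietti that the Kazhdan--Lusztig $R^x$-polynomials of a pircon system form a kernel whenever they satisfy the up-down symmetry. The recursion and the symmetry combine into a single matrix identity, from which the theorem follows by associativity. We then read off from the same identity the compatibility of the associated involution with the Hecke operators.
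\end{abstract}

\maketitle

\section{Introduction}

Pircons, defined by Abdallah, Hansson, and Hultman \cite{AHH}, are posets whose lower intervals carry matchings that imitate multiplication by a Coxeter generator but may have fixed points. In \cite{Mpirc}, Marietti uses these matchings to define polynomials $R^x_{u,w}$, for $x\in\{q,-1\}$. Among them are the $R$-polynomials of Kazhdan and Lusztig \cite{KL}, their parabolic versions due to Deodhar \cite{Deo87}, and the Kazhdan--Lusztig--Vogan $R$-polynomials of fixed point free involutions studied in \cite{AH}.

To pass from $R$-polynomials to $P$-polynomials by Stanley's method \cite{S}, one has to know that the former are a kernel. This can fail for a pircon \cite[Example~7.2]{Mpirc}. Caselli and Marietti isolate a condition, the \emph{up-down symmetry}, and prove that it is sufficient \cite[Theorem~3.3]{CM}. Their proof is a direct computation of the sums $\sum_y R^x_{u,y}(q)\,q^{\rho(y,w)}R^x_{y,w}(q^{-1})$. It distinguishes three behaviors of a matching at $u$ and three at $y$, and transforms the nine resulting partial sums one at a time. We know of no other proof of the theorem in this generality.

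In this work, we prove the theorem without manipulating any such sum. We regard the $R^x$-polynomials as the entries of a matrix $R$, and we extend Stanley's involution $A\mapsto\wt A$ from the incidence algebra to matrices that need not be triangular. A matching gives a matrix $T$ with diagonal blocks of size at most two, and the hypotheses of the theorem yield
\[
T\,R\,\wt T=R .
\]
By bracketing the product $T\,R\,\wt T\,\wt R\,T$ in two ways, we see that $R\wt R$ commutes with $T$. So, if $R\wt R$ fixes the basis vector at the lower end of a matched pair, then it fixes the one at the upper end, and induction finishes the proof.

Two ingredients come from earlier work. First, operators like $T$ go back, for special matchings, to Brenti, Caselli, and Marietti \cite{BCM} and, for pircons, to \cite[Section~4]{Mpirc}. The transpose of our $T$ appears in the proof of \cite[Lemma~3.4]{CM}, where the recursion and the symmetry are expressed through it in order to verify the symmetry. Second, our induction adapts the standard argument that a bar operator on a Hecke algebra module generated by bar-invariant vectors is an involution; see, e.g., Marberg \cite[Proposition~3.2]{Mar}. A pircon system comes with no such module, since its matchings may have different domains. What we add is the displayed identity, together with the observation that it lets one run that argument with one matching at a time and with no braid relations.

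The identity also replaces a second long computation, the one in \cite[Theorem~4.4]{CM} showing that the involution $\iota^x$ of that paper is compatible with the Hecke algebra action. We explain this in Section~\ref{sec:hecke}. We do not revisit the verification of the up-down symmetry in the classical cases, for which we refer to \cite[Theorems~3.5 and~3.8]{CM}.

\section{Notation and preliminaries}

Here we fix the terminology, which agrees with that of \cite{CM}.

\subsection{Matchings and pircons}
Throughout, $P$ is a graded poset with minimum $\hat 0$ and rank function $\rho$, and the sets $P_{\leq w}=\{u\in P: u\leq w\}$ are finite. (The pircons of \cite{CM} are connected, and have these properties.) We write $u\lhd w$ when $w$ covers $u$. We set $\rho(u,w)=\rho(w)-\rho(u)$ for all $u,w\in P$, comparable or not.

\begin{defi}
Let $I$ be an order ideal of $P$. An involution $M$ of $I$ is a \emph{quasi special partial matching} if
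\begin{itemize}
\item each $u\in I$ is equal to $M(u)$, covers it, or is covered by it;
\item $M(u)<M(y)$ whenever $u\lhd y$ in $I$ and $M(u)\neq y$.
\end{itemize}
We call $I$ the \emph{domain} of $M$, and we say that $M$ \emph{lowers} $w$ if $w\in I$ and $M(w)\lhd w$. The poset $P$ is a \emph{pircon} if each $w\neq\hat 0$ is lowered by a quasi special partial matching of $P_{\leq w}$.
\end{defi}

The next fact is part of the lifting property \cite[Lemma~5.2]{AHH}. We include its proof.

\begin{lem}\label{stable}
If $M$ lowers $w$, then $M(u)\leq w$ for all $u\leq w$.
\end{lem}
\begin{proof}
We use induction on $\rho(u,w)$, the case $u=w$ being the hypothesis. If $u<w$, choose $y$ with $u\lhd y\leq w$. Then either $M(u)=y\leq w$ or $M(u)<M(y)\leq w$.
\end{proof}

\subsection{The $R^x$-polynomials of a pircon system}
A \emph{pircon system} $(P,S)$ consists of a pircon $P$ and a set $S$ of quasi special partial matchings of order ideals of $P$, such that each $w\neq\hat0$ is lowered by some member of $S$, and any two members that lower $w$ are \emph{coherent} on $P_{\leq w}$ \cite[Definitions~2.7 and~2.12]{CM}. Coherence is a condition on the orbits of pairs of matchings, and our argument never uses it.

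We fix $x\in\{q,-1\}$, we set $z=q-1-x$, and we drop the superscript $x$ from the polynomials. Thus $\{x,z\}=\{q,-1\}$.

\begin{defi}\label{defR}
The \emph{Kazhdan--Lusztig $R^x$-polynomials} of $(P,S)$ are the polynomials $R_{u,w}\in\mathbb Z[q]$ such that $R_{w,w}=1$, $R_{u,w}=0$ for $u\not\leq w$, and
\begin{equation}\label{rec}
R_{u,w}=\begin{cases}
(q-1)R_{u,M(w)}+qR_{M(u),M(w)}, & \text{if $M(u)\rhd u$,}\\
R_{M(u),M(w)}, & \text{if $M(u)\lhd u$,}\\
z\,R_{u,M(w)}, & \text{if $M(u)=u$,}
\end{cases}
\end{equation}
whenever $M\in S$ lowers $w$ and $u\leq w$.
\end{defi}

One matching for each $w$ already determines the family. The role of coherence is to make this choice immaterial (\cite[Corollary~5.7]{Mpirc}, \cite[Theorem~2.13]{CM}), so that one can speak of \emph{the} $R^x$-polynomials of $(P,S)$. This is presupposed by the statement of the theorem: the proof in \cite{CM} starts from Eq.~\eqref{rec}, and so does ours.

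Eq.~\eqref{rec} extends to all $u$ in the domain of $M$. Indeed, if $u\not\leq w$, then $M(u)\not\leq w$ by Lemma~\ref{stable}, and every term vanishes.

\subsection{Matrices and kernels}
Let $\mathcal A=\mathbb Z[q^{1/2},q^{-1/2}]$, and let $p\mapsto\overline p$ be the ring involution that inverts $q^{1/2}$. For an order ideal $I$ of $P$, a \emph{matrix on $I$} is an array $A=(A_{u,w})_{u,w\in I}$ over $\mathcal A$ with finitely many nonzero entries in each column. We identify it with an endomorphism of the free $\mathcal A$-module with basis $\{e_u: u\in I\}$, so that $Ae_w=\sum_u A_{u,w}e_u$, and we denote the identity matrix by $\delta$. We define $\wt A$ by
\[
\wt A_{u,w}=q^{\rho(u,w)}\,\overline{A_{u,w}} .
\]
Since $\rho(u,y)+\rho(y,w)=\rho(u,w)$ for all $u,y,w$, the map $A\mapsto \wt A$ is an involution and satisfies $\wt{AB}=\wt A\,\wt B$.

The \emph{incidence algebra} of $P$ consists of the arrays $f$ over $\mathbb R[q]$ with $f_{u,w}=0$ for $u\not\leq w$. Such an array is invertible when its diagonal entries are nonzero constants, and $\wt f$ is given by the same formula as above. An element $K$ of the incidence algebra with all diagonal entries equal to $1$ is a \emph{$P$-kernel} if $Kf=\wt f$ for some invertible element $f$ of the incidence algebra \cite{S}.

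\section{Up-down symmetry and kernels (revisited)}

This section contains the proof of the theorem. We first recall its hypothesis.

\begin{defi}[{\cite[Definition~3.1]{CM}}]
The $R^x$-polynomials of $(P,S)$ satisfy the \emph{up-down symmetry} if
\begin{equation}\label{updown}
R_{u,w}=\begin{cases}
R_{M(u),M(w)}, & \text{if $M(w)\rhd w$,}\\
(q-1)R_{M(u),w}+qR_{M(u),M(w)}, & \text{if $M(w)\lhd w$,}\\
z\,R_{M(u),w}, & \text{if $M(w)=w$,}
\end{cases}
\end{equation}
for every $M\in S$ and all $u,w$ in the domain of $M$ with $M(u)\rhd u$.
\end{defi}

Let $M\in S$ have domain $I$, and regard $R=(R_{u,w})$ as a matrix on $I$. The orbits of $M$ are pairs $\{a,b\}$ with $a\lhd b$ and singletons $\{c\}$. We reserve the letters $a,b,c$ for elements of these three kinds. Let $T$ be the block diagonal matrix on $I$, with one block for each orbit, given by the first row of the following table. The second row is computed from the first, using $\rho(a,b)=1$ and $\overline z=z^{-1}$.
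\[
\begin{array}{c|cc}
 & \text{block on }(a,b) & \text{block on }(c)\\[2pt] \hline \\[-8pt]
T & \begin{pmatrix} q-1 & q\\ 1 & 0\end{pmatrix} & (z)\\[14pt]
\wt T & \begin{pmatrix} q^{-1}-1 & 1\\ q^{-1} & 0\end{pmatrix} & (z^{-1})
\end{array}
\]
The $2\times2$ block of $T$ has trace $q-1$ and determinant $-q$, and $z^2=(q-1)z+q$. Hence
\begin{equation}\label{quad}
T^2-(q-1)T=q\,\delta .
\end{equation}

\begin{lem}\label{key}
If the $R^x$-polynomials satisfy the up-down symmetry, then $T\,R\,\wt T=R$.
\end{lem}
\begin{proof}
We compare columns, writing $R_w$ for $Re_w$. Eq.~\eqref{rec} with $w=b$ says exactly that $R_b=TR_a$. Therefore
\[
TR\wt T e_b=TR_a=R_b
\]
and, by Eq.~\eqref{quad},
\[
TR\wt T e_a=q^{-1}T\bigl(R_b-(q-1)R_a\bigr)=q^{-1}\bigl(T^2-(q-1)T\bigr)R_a=R_a .
\]
By the last case of Eq.~\eqref{updown}, the restriction of $R_c$ to any pair $(a,b)$ is a multiple of $\binom{z}{1}$, which is an eigenvector of the $2\times 2$ block of $T$ with eigenvalue $z$. The remaining blocks of $T$ are equal to $(z)$. So $TR_c=zR_c$, and
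\[
TR\wt Te_c=z^{-1}TR_c=R_c. \qedhere
\]
\end{proof}

\begin{thm}[Caselli--Marietti]\label{main}
Suppose that the $R^x$-polynomials of a pircon system $(P,S)$ satisfy the up-down symmetry, where $x\in\{q,-1\}$. Then $R\wt R=\delta$, and $R$ is a $P$-kernel.
\end{thm}
\begin{proof}
Let $\Delta=R\wt R$. We show that $\Delta e_w=e_w$ by induction on $\rho(w)$, the case $w=\hat0$ being clear. Let $w\neq\hat0$, choose $M\in S$ that lowers $w$, and set $a=M(w)$. The domain $I$ of $M$ is an order ideal, so $R$ and $\wt R$ preserve the span of $\{e_u:u\in I\}$, and we may work with matrices on $I$. Lemma~\ref{key} gives $TR\wt T=R$, and hence also $\wt T\wt RT=\wt R$. Thus
\[
T\Delta=TR\,(\wt T\wt RT)=(TR\wt T)\,\wt RT=\Delta T .
\]
By induction, $\Delta$ fixes $e_a$. So it fixes $Te_a=(q-1)e_a+e_w$, and therefore it fixes $e_w$.

We have proved $R\wt R=\delta$, and the kernel property follows as usual (cf.\ \cite[Theorem~6.5]{S}). Namely, $\wt R$ is the inverse of $R$, so it lies in the incidence algebra. Then $f=\delta+\wt R$ is invertible there, since its diagonal entries are $2$, and $Rf=R+\delta=\wt f$.
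\end{proof}

\begin{rem}
Given Eq.~\eqref{rec}, the hypothesis of Lemma~\ref{key} is exactly what the identity requires at the fixed points: column $c$ of $TR\wt T=R$ reads $TR_c=zR_c$, and entry $b$ of this equation is $R_{a,c}=zR_{b,c}$. This is the last case of Eq.~\eqref{updown}, and it is the only case that we have used.
\end{rem}

\section{Compatibility with the Hecke operators}\label{sec:hecke}

We now show that Lemma~\ref{key} also contains the compatibility theorem on which the extension of Deodhar's duality in \cite[Section~4]{CM} is built. We keep $M$, $I$, and $T$ as above, and we assume the up-down symmetry.

Call an additive map $\varphi$ \emph{antilinear} if $\varphi(pm)=\overline p\,\varphi(m)$ for all scalars $p\in\mathcal A$ and all vectors $m$. Following \cite[Theorem~4.1 and Definition~4.2]{CM}, we consider the linear map $H$ and the antilinear map $\iota^x$ given by
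\begin{gather*}
He_a=e_b,\qquad He_b=qe_a+(q-1)e_b,\qquad He_c=xe_c,\\
\iota^x(e_w)=q^{-\rho(w)}\sum_{u\leq w}(-1)^{\rho(u,w)}R_{u,w}\,e_u .
\end{gather*}

\begin{pro}\label{hecke}
The map $H$ is invertible, and $\iota^x\circ H=H^{-1}\circ\iota^x$.
\end{pro}
\begin{proof}
Let $E$ be the linear map with $Ee_u=(-1)^{\rho(u)}e_u$, and let $\beta$ be the antilinear map with $\beta(e_u)=q^{-\rho(u)}e_u$. From the definitions, $E^2=\delta$, $\wt E=E$, $\iota^x=ERE\beta$, and $\beta A=\wt A\beta$ for every matrix $A$ on $I$. Multiplying blocks and using $xz=-q$, we find $H^{-1}=-q^{-1}ETE$. Hence, by Lemma~\ref{key},
\[
H^{-1}\iota^xH^{-1}=(-q^{-1}ETE)(ERE)(-qE\wt TE)\,\beta=E\,(TR\wt T)\,E\beta=\iota^x. \qedhere
\]
\end{proof}

In \cite[Section~4]{CM}, all matchings in $S$ have domain $P$, and $H$ is the action of the generator $T_M$ of a Hecke algebra $\mathcal H_P$. The bar involution $\iota$ of $\mathcal H_P$ is an antilinear ring automorphism that inverts each generator. Applying Proposition~\ref{hecke} to one generator at a time, we obtain $\iota^x(h\cdot m)=\iota(h)\cdot\iota^x(m)$ for all $h\in\mathcal H_P$ and all vectors $m$, which is \cite[Theorem~4.4]{CM}.

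\begin{thebibliography}{9}

\bibitem{AHH}
N. Abdallah, M. Hansson, A. Hultman, \emph{Topology of posets with special partial matchings}, Adv. Math. \textbf{348} (2019), 255--276.

\bibitem{AH}
N. Abdallah, A. Hultman, \emph{Combinatorial invariance of Kazhdan--Lusztig--Vogan polynomials for fixed point free involutions}, J. Algebraic Combin. \textbf{47} (2018), 543--560.

\bibitem{BCM}
F. Brenti, F. Caselli, M. Marietti, \emph{Diamonds and Hecke algebra representations}, Int. Math. Res. Not. (2006), Art. ID 29407.

\bibitem{CM}
F. Caselli, M. Marietti, \emph{Pircon kernels and up-down symmetry}, J. Algebra \textbf{565} (2021), 324--352. Statements are numbered as in arXiv:2009.05374.

\bibitem{Deo87}
V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra \textbf{111} (1987), 483--506.

\bibitem{KL}
D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

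\bibitem{Mar}
E. Marberg, \emph{Bar operators for quasiparabolic conjugacy classes in a Coxeter group}, J. Algebra \textbf{453} (2016), 325--363; arXiv:1408.0589.

\bibitem{Mpirc}
M. Marietti, \emph{Kazhdan--Lusztig $R$-polynomials for pircons}, J. Algebra \textbf{534} (2019), 245--272; arXiv:1907.00858.

\bibitem{S}
R. P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\end{thebibliography}

\end{document}
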